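\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\ca}{c\`adl\`ag}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Criteria for infinitely divisible semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

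\begin{document}
\maketitle

\begin{abstract}
Basse-O'Connor and Rosi\'nski [2016, \emph{Probab.\ Theory Related Fields~164}] extended Stricker's theorem to processes represented by an infinitely divisible random measure. Under conditions on the drift and the kernel, they reduced the semimartingale property in the filtration of the random measure to the finite variation of an associated process. We remove these conditions and replace the path property by a necessary and sufficient deterministic criterion. For stationary increment mixed moving averages the criterion is an integral test for the arc length of the graph of the kernel, which extends Knight's theorem to every L\'evy process. We then turn to the natural filtration. We prove that a moving average driven by a L\'evy process without Gaussian component is a semimartingale in its own filtration if and only if it is one in the filtration of the noise. Stricker's theorem therefore holds for these processes in its original form, with no moment or invertibility assumption. The equivalence fails if one allows a Gaussian component, allows mixing of kernels, or observes only a finite past.
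\end{abstract}

\section{Introduction}

Semimartingales, the sums of a local martingale and an adapted \ca\ process of finite variation, are the integrators of It\^o calculus. Deciding which members of a given class of processes are semimartingales is a classical problem, and the answer depends on the filtration. For Gaussian processes it rests on a theorem of Stricker \cite{Stricker}: a symmetric Gaussian semimartingale splits, in its natural filtration, into a Gaussian process with independent increments and a predictable Gaussian process of finite variation.

Basse-O'Connor and Rosi\'nski \cite{BR} found a counterpart for the infinitely divisible processes
\begin{equation}\label{X}
X_t=\int_{(-\infty,t]\times V}\phi(t,u)\,\Lambda(du),\qquad t\ge0,
\end{equation}
where $\Lambda$ is an infinitely divisible random measure with filtration $\Fi^\Lambda$. The notation is explained in Section~\ref{s-pre}.

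\begin{theorem*}[{\cite[Theorem~3.1]{BR}}]
Assume that $\X$ and all functions $\phi(\cdot,u)$ are \ca, and that
\begin{equation}\label{drift}
\int_{(0,t]\times V}\big|B\big(\phi(s,(s,v)),(s,v)\big)\big|\,\kappa(ds,dv)<\infty,\qquad t>0.
\end{equation}
Then $\X$ is an $\Fi^\Lambda$-semimartingale if and only if $M_t=\int_{(0,t]\times V}\phi(s,(s,v))\,\Lambda(ds,dv)$ defines a semimartingale and $\X-X_0-\M$ is predictable and of finite variation.
\end{theorem*}

Two questions remain. The first is: \emph{which kernels and random measures give semimartingales?} The answer has been incomplete even for the moving averages
\begin{equation}\label{MA}
X_t=\int_{\R}\big[f(t-s)-f_0(-s)\big]\,dZ_s,\qquad t\in\R.
\end{equation}
Here $\Z$ is a two-sided L\'evy process with triplet $(b,\sigma^2,\rho)$, the functions $f,f_0$ vanish on $(-\infty,0)$, and $f$ is \ca. Knight \cite[Theorem~6.5]{Knight} settled the Brownian case. Convolutions over $[0,t]$ and fractional kernels were treated in \cite{BP,BLS}. For general $f$, the necessary and the sufficient conditions of \cite{BRfv} and \cite[Section~4]{BR} meet only when $\Z$ has infinite variation and $\rho$ satisfies a tail condition, which forces $\E|Z_1|<\infty$. The same restrictions reappear in \cite{BNP}.

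Our main result on $\Fi^\Lambda$, Theorem~\ref{main}, answers this question for every process \eqref{X}. It makes no assumption on $\X$, $\phi$ or $\Lambda$, and it contains the theorem above.

The second question is: \emph{what happens in the natural filtration}, which is the setting of Stricker's theorem? The result of \cite{BR} applies there only when $\X$ is known to generate $\Fi^\Lambda$. For Brownian moving averages the two filtrations give different classes of semimartingales, as Jeulin and Yor \cite{JY} showed. We prove that the difference disappears when $\Z$ has no Gaussian component.

Let $\Fi^X$ be the natural filtration of $(X_t)_{t\in\R}$ and let $\Fi^Z$ be generated by the increments of $\Z$. All filtrations are augmented to satisfy the usual conditions. Write $L(y;I)$ for the length of the graph of $y$ over an interval $I$, jumps included, minus the length of $I$.

\begin{theorem}\label{natural}
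Let $\X$ be given by \eqref{MA} with $\sigma^2=0$ and $\rho\ne0$. Assume that $f$ does not vanish identically on any interval $[0,\epsilon)$, and put $g=f-f(0)\1_{[0,\infty)}$. The following are equivalent:
\begin{enumerate}[(a)]
\item $(X_t)_{t\ge0}$ is a semimartingale relative to $\Fi^X$;
\item $(X_t)_{t\ge0}$ is a semimartingale relative to $\Fi^Z$;
\item $f$ has locally finite variation and
$\int_\R\int_\R 1\wedge L\big(xg;[s,s+1]\big)\,ds\,\rho(dx)<\infty$.
\end{enumerate}
In this case $X_t=X_0+f(0)Z_t+A_t$, where $\A$ is $\Fi^X$-predictable and of finite variation. Moreover, either $\X$ is continuous and of finite variation, or $\Fi^X=\Fi^Z$.
\end{theorem}

The assumption on $f$ only fixes the time origin of $\Z$. The next three examples, treated in Appendix~\ref{app-ex}, show that the other features of the setting are needed for (a)$\Rightarrow$(b).

\begin{example}[Gaussian component]\label{ex-G}
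Let $\Z$ be the sum of a Brownian motion and an independent Poisson process. For a suitable step function $f$, (a) holds and (b) fails.
\end{example}

\begin{example}[Mixing]\label{ex-mix}
There is a mixed moving average, driven by a Poisson random measure $\Lambda$, which is a martingale in its natural filtration but not an $\Fi^\Lambda$-semimartingale.
\end{example}

\begin{example}[Finite past]\label{ex-past}
Let $\Z$ be a symmetric Cauchy process. There is an $f$ as in Theorem~\ref{natural} for which (b) fails, although $\X$ is a semimartingale in the filtration generated by $(X_s)_{0\le s\le t}$.
\end{example}

We do not obtain a criterion in the natural filtration for general infinitely divisible processes, nor for \eqref{MA} when $\Z$ has both a Gaussian and a jump component.

The proof in \cite{BR} uses series representations and an analysis of jumps. Our proof of Theorem~\ref{main} returns to discrete Doob decompositions, as in \cite{Stricker} and \cite{BSV}. The lack of integrability noted in \cite[Remark~3.5]{BR} is overcome by symmetrization. Finite variation is then handled by the $L^1$-estimate of Marcus and Rosi\'nski \cite{MR}. Related criteria for paths in Orlicz and $L^p$ spaces are in \cite{BS,NR}. The proof of Theorem~\ref{natural} has two cases. If $f$ jumps, we reconstruct $\Z$ from the past of $\X$ by a nonlinear procedure; see \cite{Sauri} for earlier work on invertibility. If $f$ is continuous, we show that a continuous martingale cannot correlate with the translates of a single function.

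Section~\ref{s-pre} fixes notation. Section~\ref{s-main} contains Theorem~\ref{main} and its proof, Section~\ref{s-simma} applies it to stationary increment processes, and Section~\ref{s-nat} proves Theorem~\ref{natural}. Three auxiliary lemmas are in Appendix~\ref{app-lem}.

\section{Preliminaries}\label{s-pre}

We use the framework of \cite{BR,RR}. Let $V$ be a countably generated measurable space and $U=\R\times V$, with points $u=(s,v)$. Let $\Lambda$ be an independently scattered random measure, defined on the measurable subsets $E$ of the sets $[-n,n]\times V_n$, where $V_n\uparrow V$, such that
\[
\log\E e^{i\theta\Lambda(E)}=\int_E\Big[i\theta b(u)-\tfrac12\theta^2\sigma^2(u)+\int_\R\big(e^{i\theta x}-1-i\theta\tr{x}\big)\rho_u(dx)\Big]\kappa(du).
\]
Here $\tr{x}=x/(1\vee|x|)$, $\kappa$ is $\sigma$-finite, and the $\rho_u$ are L\'evy measures. The filtration $\Fi^\Lambda$ is generated by the restrictions of $\Lambda$ to $(-\infty,t]\times V$. Put
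\[
B(y,u)=yb(u)+\int\big(\tr{xy}-y\tr{x}\big)\rho_u(dx),\qquad
K(y,u)=y^2\sigma^2(u)+\int\tr{xy}^2\rho_u(dx).
\]
By \cite[Theorem~2.7]{RR}, $\int h\,d\Lambda$ exists if and only if $B(h(u),u)$ and $K(h(u),u)$ are $\kappa$-integrable. Set
\[
\gamma(du)=\sigma^2(u)\kappa(du),\qquad \nu(du,dx)=\rho_u(dx)\kappa(du),\qquad U_*=\{u:\sigma^2(u)>0\text{ or }\rho_u\ne0\}.
\]

Our statements depend only on the law of $\Lambda$. We may therefore assume that $\Lambda$ is given in L\'evy--It\^o form by a Gaussian noise $W$ with control measure $\gamma$ and an independent Poisson random measure $N$ with intensity $\nu$. Write $\tilde N=N-\nu$. If $\int K(h(u),u)\,\kappa(du)<\infty$, define the centered integral
\begin{equation}\label{I}
I(h)=\int h\,dW+\int_{\Gamma^c}xh\,d\tilde N+\int_\Gamma xh\,dN-\int_\Gamma\tr{xh}\,d\nu .
\end{equation}
Here $\Gamma$ is any set of finite $\nu$-measure off which $|xh(u)|\le1$; the value does not depend on $\Gamma$. When $h$ is $\Lambda$-integrable,
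\[
\int h\,d\Lambda=I(h)+\int B(h(u),u)\,\kappa(du).
\]
In general $I(h)$ is the limit in probability of $I(h\1_{E_k})$, where $E_k\uparrow U$ and $h\1_{E_k}$ is $\Lambda$-integrable. So $I(h)$ is a function of the restriction of $\Lambda$ to $\{h\neq0\}$.

We do not distinguish a process from its modifications. The following facts are standard; see \cite{Protter} for (S1), (S2) and \cite{RV} for (S3).
\begin{enumerate}[(S1)]
\item A semimartingale remains one in a smaller filtration to which it is adapted, after enlargement by an independent filtration, and under an equivalent measure.
\item For a semimartingale $\X$, the sums $\sum_i h_i(X_{t_i}-X_{t_{i-1}})$, over all partitions of $[0,T]$ and all $\F_{t_{i-1}}$-measurable $|h_i|\le1$, form a tight family. The sums of squared increments along dyadic partitions converge in probability.
\item For a continuous semimartingale, $n\int_0^t(X_{r+1/n}-X_r)^2\,dr\to[X]_t$ in probability.
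\end{enumerate}

For $p>0$ and $q\in\R$ let $\ell(p,q)=\sqrt{p^2+q^2}-p$. Then
\begin{equation}\label{ell}
\tfrac13\big(|q|\wedge q^2/p\big)\le\ell(p,q)\le|q|\wedge q^2/p,\qquad \ell(p,q)\le c\,\ell(cp,q)\quad(c\ge1).
\end{equation}
A \emph{clock} is a strictly increasing right-continuous function $\lambda\colon[0,T]\to\R$, where $T\in\N$. Put $|\lambda|=\lambda(T)-\lambda(0)$. For a right-continuous $y$ on $[0,T]$, let $\|y\|_T$ be its total variation and let
\[
L_\lambda(y)=\sup\sum_i\ell(\Delta_i\lambda,\Delta_iy),\qquad H_\lambda(y)=\sup\sum_i\frac{(\Delta_iy)^2}{\Delta_i\lambda}.
\]
The suprema are over partitions of $[0,T]$, and $\Delta_i$ is the increment over the $i$th interval. The functions $\ell(p,q)$ and $q^2/p$ are convex, positively homogeneous, and decreasing in $p$. Hence the sums increase under refinement, dyadic partitions suffice, and
\begin{equation}\label{LV}
\ell(|\lambda|,\|y\|_T)\le L_\lambda(y)\le\|y\|_T,\qquad \|y\|_T^2\le|\lambda|\,H_\lambda(y).
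\end{equation}
By F.~Riesz's lemma, $H_\lambda(y)=\int(dy/d\lambda)^2d\lambda$ if $dy\ll d\lambda$, and $H_\lambda(y)=\infty$ otherwise. The clock $\lambda(t)=t$ gives the excess length $L$ of the Introduction.

\section{The criterion}\label{s-main}

Let $\X$ be given by \eqref{X}. We assume only that each $\phi(t,\cdot)$ is $\Lambda$-integrable, and we set $\phi(t,u)=0$ for $s>t$. A \emph{version} of $\phi$ is such a kernel that agrees with $\phi(t,\cdot)$ $\kappa$-a.e.\ for each $t$. Put $\psi_t=\phi(t,\cdot)-\phi(0,\cdot)$. For $u=(s,v)\in U_*$ define
\[
\chi(u)=\phi(s,u)\1_{\{s>0\}},\qquad \chi_t(u)=\chi(u)\1_{\{s\le t\}},\qquad a_t(u)=\big[\phi(t,u)-\phi(s_+,u)\big]\1_{\{s\le t\}},
\]
and let these functions vanish off $U_*$. Thus $\psi_t=\chi_t+a_t$ on $U_*$. We write $a(u)$ for the path $t\mapsto a_t(u)$. Finally, let
\begin{gather*}
\Gamma_T=\big\{(u,x):u\in U_*,\ |x|\,\|\phi(\cdot,u)\|_T>1\big\},\\
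\beta_T(t)=\int_UB(\psi_t(u),u)\,\kappa(du)-\int_{\Gamma_T}\tr{x\psi_t}\,d\nu,\qquad 0\le t\le T.
\end{gather*}

\begin{theorem}\label{main}
$\X$ is a semimartingale relative to $\Fi^\Lambda$ if and only if $\phi$ has a version such that, for every $T\in\N$:
\begin{enumerate}[(i)]
\item $\phi(\cdot,u)$ is \ca\ and $\|\phi(\cdot,u)\|_T<\infty$ for all $u\in U_*$;
\item $\int K(\chi_T(u),u)\,\kappa(du)<\infty$;
\item for some clock $\lambda$ on $[0,T]$,
\[
\int H_\lambda\big(a(u)\big)\,\gamma(du)+\int 1\wedge L_\lambda\big(xa(u)\big)\,\nu(du,dx)<\infty;
\]
\item $\beta_T$ is \ca\ and of finite variation.
\end{enumerate}
Conditions (i)--(iii) imply $\nu(\Gamma_T)<\infty$, so $\beta_T$ is well defined. Under (i)--(iv),
\begin{equation}\label{dec}
X_t=X_0+M_t+A_t,\qquad M_t=I(\chi_t),
\end{equation}
where $\M$ is a semimartingale with independent increments, $\A$ is predictable, \ca\ and of finite variation, and $A_t-I(a_t)$ is deterministic. Up to a deterministic function of finite variation, \eqref{dec} is the only decomposition of $\X-X_0$ into a process with independent increments relative to $\Fi^\Lambda$ and a predictable \ca\ process of finite variation.
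\end{theorem}

\begin{remark}
If $\Lambda$ is symmetric, then $\beta_T=0$. Under \eqref{drift}, $\M$ differs from the process in \cite[Theorem~3.1]{BR} by a deterministic function of finite variation, so that theorem is recovered. Without \eqref{drift} the integral used there may not exist; see Example~\ref{ex-drift}. Uniqueness is proved in \cite{BR} only among decompositions that are themselves represented by $\Lambda$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Steps 1 and 2 assume (i)--(iii). Steps 3 and 4 show that these conditions are necessary.

\medskip
\emph{Step 1: Decomposition.} Fix $T$ and write $\Gamma=\Gamma_T$. We have $\|\phi(\cdot,u)\|_T\le|\chi_T(u)|+\|a(u)\|_T$, and $L_\lambda(xa)\ge\ell(|\lambda|,\frac12)$ when $|x|\|a\|_T>\frac12$. So (ii) and (iii) give $\nu(\Gamma)<\infty$. Off $\Gamma$ we have $L_\lambda(xa)\le|x|\|a\|_T\le1$. Hence, by \eqref{LV},
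\begin{equation}\label{off}
\int_{\Gamma^c}L_\lambda(xa)\,d\nu<\infty,\qquad \int\|a\|_T^2\,d\gamma+\int_{\Gamma^c}x^2\|a\|_T^2\,d\nu<\infty .
\end{equation}
For a kernel $y=(y_t)_{t\le T}$ put
\[
J_t(y)=\int y_t\,dW+\int_{\Gamma^c}xy_t\,d\tilde N,\qquad J_t'(y)=\int_\Gamma xy_t\,dN.
\]
Let $M^T_t=J_t(\chi)+J'_t(\chi)$ and $A^T_t=J_t(a)+J'_t(a)$. By \eqref{I},
\begin{equation}\label{split}
X_t-X_0=M^T_t+A^T_t+\beta_T(t),\qquad t\le T .
\end{equation}
Also $M^T_t=I(\chi_t)+\int_\Gamma\tr{x\chi_t}\,d\nu$ and $A^T_t=I(a_t)+\int_\Gamma\tr{xa_t}\,d\nu$. So both processes are $\Fi^\Lambda$-adapted, and $\M^T-\M$ is a deterministic \ca\ function of finite variation.

The processes $J'(\chi)$ and $J'(a)$ are finite sums of \ca\ paths of finite variation. The process $J(\chi)$ is a square integrable martingale in the filtration of $(W,N)$. By (S1), $\M$ is an $\Fi^\Lambda$-semimartingale, and its increments are independent of the past.

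Apply Lemma~\ref{L1}(a) to $\Delta_iJ(a)$ with $p=\epsilon\Delta_i\lambda$, where $0<\epsilon\le1$. For every partition we get
\begin{equation}\label{var}
\E\sum_i|\Delta_iJ(a)|\le\epsilon|\lambda|+\frac1\epsilon\int H_\lambda(a)\,d\gamma+\frac6\epsilon\int_{\Gamma^c}L_\lambda(xa)\,d\nu .
\end{equation}
So $J(a)$ has integrable variation on the dyadic rationals. By \eqref{off} and dominated convergence it is right-continuous in $L^2$. Its right limits therefore form a \ca\ modification of finite variation, and $\E\|J(a)\|_T$ obeys the bound \eqref{var}.

\medskip
\emph{Step 2: Predictability.} Let $t_i=i2^{-n}$, $i\ge0$, and let $s_n$ be the smallest $t_i\ge s$. Put $r^n_t(u)=a_{t\wedge s_n}(u)$ and $A^{T,n}=A^T-J(r^n)-J'(r^n)$. The estimate \eqref{var} applies to $r^n$ as well, so $A^{T,n}$ is \ca.

For $t\in(t_{i-1},t_i]$, the function $a_t-r^n_t$ vanishes when $s>t_{i-1}$. Thus $A^{T,n}_t$, which equals $I(a_t-r^n_t)$ plus a constant, is $\F^\Lambda_{t_{i-1}}$-measurable. Hence $A^{T,n}$ is predictable.

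Since $a(u)$ is right-continuous and vanishes on $[0,s_+]$, the quantities $\|r^n\|_T$, $L_\lambda(xr^n)$ and $H_\lambda(r^n)$ tend to zero wherever the corresponding quantities for $a$ are finite, and they are dominated by these. So $\|J'(r^n)\|_T\to0$ a.s., and \eqref{var} gives $\limsup_n\E\|J(r^n)\|_T\le\epsilon|\lambda|$ for every $\epsilon$. Thus $A^{T,n}\to A^T$ uniformly in probability, and $\A^T$ is predictable.

By \eqref{split}, $\X$ is now a semimartingale on $[0,T]$ if and only if the deterministic function $\beta_T$ is one. This is condition (iv), by \cite[I, 4.28]{JS}. We have proved sufficiency and \eqref{dec}. For necessity it remains to derive (i)--(iii).

\medskip
\emph{Step 3: Discrete Doob decompositions.} Let $\X$ be a semimartingale. Take an independent copy $(\Lambda',\X')$ and set $\bar\Lambda=\Lambda-\Lambda'$, $\bar\X=\X-\X'$. By (S1), $\bar\X$ is a semimartingale relative to $\Fi^\Lambda\vee\Fi^{\Lambda'}$. On the grid $t_i=i2^{-n}$ in $[0,T+1]$ write $\Delta_i\bar X=\mu_i+\alpha_i$, where
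\[
\mu_i=\int_{(t_{i-1},t_i]\times V}\phi(t_i,\cdot)\,d\bar\Lambda,\qquad \alpha_i=\int d_i^n\,d\bar\Lambda,\qquad d^n_i(u)=\Delta_i\phi(\cdot,u)\,\1_{\{s\le t_{i-1}\}}.
\]
Let $\mathcal G_i$ be generated by $\bar\Lambda$ on $(-\infty,t_i]\times V$. Then $\alpha_i$ is $\mathcal G_{i-1}$-measurable, while $\mu_i$ is symmetric and independent of $\mathcal G_{i-1}$.

For $R>0$ put $\eta_i=1\wedge(\Delta_i\bar X/R)^2$ and $c_i=\E[1\wedge(\mu_i/R)^2]$. Since $|\alpha+\mu|\vee|\alpha-\mu|\ge|\mu|$, symmetry gives $\E[\eta_i\,|\,\mathcal G_{i-1}]\ge c_i/2$. As $e^{-\eta}\le1-\eta/2$ on $[0,1]$, successive conditioning yields
\[
\E\exp\Big(-R^{-2}\sum_i(\Delta_i\bar X)^2\Big)\le\E e^{-\sum_i\eta_i}\le e^{-\sum_ic_i/4}.
\]
By (S2), $\sum_ic_i\to0$ as $R\to\infty$, uniformly in $n$. If $|h_i|\le1$ is $\mathcal G_{i-1}$-measurable, truncating each $\mu_i$ at level $R$ and using Chebyshev's inequality gives
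\[
\P\Big(\Big|\sum_ih_i\mu_i\Big|>R\Big)\le\sum_ic_i .
\]
Take $h_i=1$, and then $h_i=\operatorname{sgn}\alpha_i$ together with (S2). We conclude that
\begin{equation}\label{tight}
\sum_i\mu_i\quad\text{and}\quad\sum_i|\alpha_i|\quad\text{are tight as $n$ varies.}
\end{equation}

\medskip
\emph{Step 4: The clock and the version.} The vector $\alpha=(\alpha_i)$ is symmetric and infinitely divisible. Its Gaussian variances are $2\int(d^n_i)^2d\gamma$, and its L\'evy measure is the sum of the images of $\nu$ under $\pm xd^n(u)$. Apply Lemma~\ref{trunc} with the $\ell^1$-norm. By \eqref{tight},
\begin{equation}\label{big}
\lim_{R\to\infty}\sup_n\nu\big(|x|\,\|d^n\|_1>2R\big)=0 .
\end{equation}
Fix $R$ so large that $\P(\|\alpha\|_1>R)\le\frac14$ for all $n$. Let $\alpha^0$ be obtained by removing the part of the L\'evy measure where the norm exceeds $2R$. Put $p_i=2\E|\alpha^0_i|+2^{-n}$. By Lemma~\ref{trunc}, $\sum_ip_i$ is bounded in $n$. By Lemma~\ref{L1}(b), applied to each $\alpha_i^0$,
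\begin{equation}\label{disc}
\int\sum_i\frac{(d^n_i)^2}{p_i}\,d\gamma+\int1\wedge\sum_i\ell(p_i,xd^n_i)\,d\nu\le C,
\end{equation}
with $C$ independent of $n$.

Set $\lambda_n(t_i)=p_1+\dots+p_i$. Along a subsequence, $\lambda_n$ converges on the dyadic rationals of $[0,T+1]$ to a function $\lambda_\infty$ such that $\lambda_\infty(t)-t$ is nondecreasing. For $k\le n$, subadditivity shows that \eqref{disc} remains true on the grid of order $k$, with $d^k_i$ in place of $d^n_i$ and $\Delta_i\lambda_n$ in place of $p_i$. Let $n\to\infty$ using Fatou's lemma, and then $k\to\infty$ using monotone convergence:
\begin{equation}\label{lim}
\int\sup_k\sum_i\frac{(d^k_i)^2}{\Delta_i\lambda_\infty}\,d\gamma+\int1\wedge\sup_k\sum_i\ell(\Delta_i\lambda_\infty,xd^k_i)\,d\nu\le C .
\end{equation}

As $n\to\infty$, $\|d^n(u)\|_1$ increases to the variation of $\phi(\cdot,u)$ on the dyadic rationals of $[s_+,T+1]$. This variation is finite for $\kappa$-a.e.\ $u\in U_*$: use \eqref{big} where $\rho_u\ne0$, and \eqref{lim} where $\sigma^2(u)>0$. For those $u\in U_*$ for which it is finite for all $T$, define
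\[
\tilde\phi(t,u)=\1_{\{s\le t\}}\lim_{r\downarrow t,\ r\text{ dyadic}}\phi(r,u).
\]
Put $\tilde\phi=0$ on the rest of $U_*$ and $\tilde\phi=\phi$ off $U_*$. Since $\bar\X$ is right-continuous,
\[
\int K\big(\phi(r,u)-\phi(t,u),u\big)\,\kappa(du)\to0\qquad\text{as }r\downarrow t.
\]
Along a sequence of dyadic $r$, therefore, $\phi(r,\cdot)\to\phi(t,\cdot)$ a.e.\ on $U_*$. So $\tilde\phi$ is a version of $\phi$, and it satisfies (i). From now on $\chi$ and $a$ refer to $\tilde\phi$.

Let $\lambda(t)=\lambda_\infty(t+)$. Refine a partition of $[0,T]$ by the point $s_+$ and approximate its points from the right by dyadic rationals. This shows that $H_\lambda(a)$ and $L_\lambda(xa)$ are at most the two suprema in \eqref{lim}. Hence (iii) holds.

Finally, $\sum_i\mu_i=\int_{(0,T+1]\times V}\tilde\phi(s_n,u)\,\bar\Lambda(du)$ is a tight sequence of symmetric infinitely divisible variables. So $\int_{(0,T]\times V}K(\tilde\phi(s_n,u),u)\,\kappa(du)$ is bounded in $n$. Since $\tilde\phi(s_n,u)\to\chi(u)$ on $U_*$ for $s>0$, Fatou's lemma gives (ii).

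\medskip
\emph{Step 5: Uniqueness.} Let $\X=X_0+\M'+\A'$ be another decomposition. Then $\M'$ is a semimartingale, and $D=\M'-\M=\A-\A'$ is predictable and of finite variation. The characteristics of $\M$ and $\M'$ are deterministic \cite[II, 4.15]{JS}. Hence these processes can jump at a predictable time only on a fixed countable set \cite[II, 1.17]{JS}, and all jumps of $D$ lie in that set.

For fixed $t$, $\Delta D_t$ is $\F^\Lambda_{t-}$-measurable, while $\Delta M_t$ and $\Delta M_t+\Delta D_t$ are both independent of $\F^\Lambda_{t-}$. No probability law on $\R$ is invariant under a nontrivial translation, so $\Delta D_t$ is constant. After subtracting a deterministic function we may thus assume that $D$ is continuous. Then $D$ is the difference of the first characteristics of $\M'$ and $\M$, so it is deterministic.
\end{proof}

\section{Stationary increment semimartingales}\label{s-simma}

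Let $\kappa(ds,dv)=ds\,m(dv)$, and let $b,\sigma^2,\rho$, hence also $B$ and $K$, depend on $v$ only. As in \cite[Section~4]{BR}, consider the mixed moving average
\begin{equation}\label{simma}
X_t=\int_{\R\times V}\big[f(t-s,v)-f_0(-s,v)\big]\,\Lambda(ds,dv),
\end{equation}
where $f,f_0$ are measurable and vanish for $s<0$, and $f(\cdot,v)$ is \ca. Put $g(s,v)=f(s,v)-f(0,v)\1_{\{s\ge0\}}$. Here the clock can be taken to be time itself, and condition (iv) holds automatically.

\begin{theorem}\label{th-simma}
The process \eqref{simma} is an $\Fi^\Lambda$-semimartingale if and only if the following hold. For $m$-a.e.\ $v$, the function $g(\cdot,v)$ has locally finite variation if $\rho_v\ne0$, and is locally absolutely continuous if $\sigma^2(v)>0$. Moreover,
\begin{gather}
\int_V\Big[K(f(0,v),v)+\sigma^2(v)\int_0^\infty\dot g(s,v)^2\,ds\Big]\,m(dv)<\infty,\label{c1}\\
\int_V\int_\R\int_\R1\wedge L\big(xg(\cdot,v);[s,s+1]\big)\,ds\,\rho_v(dx)\,m(dv)<\infty.\label{c2}
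\end{gather}
\end{theorem}

\begin{proof}
The kernel is already \ca, so a version satisfying (i) has the same paths for a.e.\ $u\in U_*$. On $U_*$ we have $\chi(u)=f(0,v)\1_{\{s>0\}}$ and $a_t(u)=g(t-s,v)-g(-s,v)$. The stated conditions thus say that (i) and (ii) hold, and that (iii) holds for $T=1$ with $\lambda(t)=t$. By translation invariance and additivity, (iii) then holds with this clock for all $T$. Two points remain.

\emph{The clock.} Assume (i)--(iii), and let $\lambda$ be a clock for $T=2$. For $r\in[0,1]$, let $\lambda_r=\lambda(\cdot+r)$ on $[0,1]$. By translation invariance, and since $L_{\lambda_r}(xa)\le1$ off $\Gamma_1$,
\[
\sup_{r\in[0,1]}\Big[\int H_{\lambda_r}(a)\,d\gamma+\int_{\Gamma_1^c}L_{\lambda_r}(xa)\,d\nu\Big]<\infty .
\]
By convexity the same bound holds for the clock $\int_0^1\lambda_r\,dr$. This clock is Lipschitz, so by \eqref{ell} we may replace it by the identity. As $\nu(\Gamma_1)<\infty$, the stated conditions follow.

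\emph{The drift.} Assume (i)--(iii); we prove (iv). By \eqref{split}, $X_t-X_0$ is the sum of a \ca\ process and the Borel function $\beta_T$. By Lusin's theorem, $t\mapsto X_t$ is uniformly continuous in probability on a compact set $F$ of positive measure. Since $F-F$ is a neighborhood of $0$ and the increments are stationary, $\X$ is continuous in probability. Hence every $\beta_T$ is \ca.

Equation \eqref{split} also shows that $\beta_T(t)=\E[X_t-X_0-\int_{\Gamma_T}x\psi_t\,dN]$. For $r\in[0,T]$, let $\Gamma^r\subset\Gamma_{2T}$ be the set defined like $\Gamma_T$, but with the variation over $[r,r+T]$. By stationarity,
\begin{align*}
\beta_T(t)&=\E\Big[X_{t+r}-X_r-\int_{\Gamma^r}x(\psi_{t+r}-\psi_r)\,dN\Big]\\
&=\beta_{2T}(t+r)-\beta_{2T}(r)+\int_{\Gamma_{2T}\setminus\Gamma^r}x(\psi_{t+r}-\psi_r)\,d\nu .
\end{align*}
As a function of $t\in[0,T]$, the last integral has variation at most $\nu(\Gamma_{2T})$. Average over $r\in[0,T]$. Since $t\mapsto\int_0^T\beta_{2T}(t+r)\,dr$ is Lipschitz, $\beta_T$ has finite variation.
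\end{proof}

Theorem~\ref{th-simma} closes the gap between Theorems 4.2 and 4.3 of \cite{BR}. For a single L\'evy process of infinite variation it takes the following form, which removes the tail hypothesis from \cite[Corollary~4.8]{BR}.

\begin{corollary}\label{knight}
Let $\Z$ have infinite variation. The process \eqref{MA} is an $\Fi^Z$-semimartingale if and only if $f$ is locally absolutely continuous on $[0,\infty)$, $\sigma^2\int_0^\infty\dot f^2<\infty$, and, with $\dot f=0$ on $(-\infty,0)$,
\[
\int_\R\int_\R1\wedge\Big(\int_s^{s+1}|x\dot f(r)|\wedge|x\dot f(r)|^2\,dr\Big)\,ds\,\rho(dx)<\infty .
\]
\end{corollary}

\begin{proof}
For $y$ of finite variation, $L(y;I)$ equals $\int_I\ell(1,\dot y)$ plus the variation of the singular part of $y$ on $I$. If $\int_{|x|\le1}|x|\,\rho(dx)=\infty$, then \eqref{c2} forces the singular part of $g$ to vanish. Now use Theorem~\ref{th-simma} and \eqref{ell}.
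\end{proof}

\begin{example}[Cauchy noise]
Let $\rho(dx)=x^{-2}dx$ and $\sigma^2=0$. Put $w(s)=\int_s^{s+1}|\dot f|$. In Corollary~\ref{knight}, the range $|x|>1/w(s)$ contributes an amount comparable to $w(s)$. For $q>0$, the integral $\int_0^{1/w}(xq\wedge x^2q^2)x^{-2}dx$ lies between $q\log_+(q/w)$ and $q+q\log_+(q/w)$. So $\X$ is a semimartingale if and only if $f$ is locally absolutely continuous on $[0,\infty)$ and
\[
\int_\R\int_s^{s+1}|\dot f(r)|\Big(1+\log_+\frac{|\dot f(r)|}{w(s)}\Big)\,dr\,ds<\infty .
\]
Such logarithmic conditions are familiar from the absolute continuity of $1$-stable processes \cite[Chapter~11]{ST}.
\end{example}

\begin{example}[Failure of \eqref{drift}]\label{ex-drift}
Let $m$ be counting measure on $V=\N$, and let $b=1$, $\sigma^2=0$, $\rho_v=2^{-v}\delta_1$, $f_0=0$ and $f(\cdot,v)=\1_{[0,2^{-v})}$. Then \eqref{simma} exists, and it is a semimartingale by Theorem~\ref{th-simma}. However, $B(f(0,v),v)=1$ for all $v$, so $\int_{(0,t]\times V}f(0,v)\,\Lambda(ds,dv)$ does not exist.
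\end{example}

\section{The natural filtration}\label{s-nat}

\begin{proof}[Proof of Theorem~\ref{natural}]
Theorem~\ref{th-simma} gives (b)$\Leftrightarrow$(c), and (S1) gives (b)$\Rightarrow$(a). Assume (a). Let $\mathbb H=(\mathcal H_t)_{t\in\R}$ be generated by the increments of $\X$ before time $t$. Then $\mathcal H_t\subset\F^X_t\subset\F^Z_t$ for $t\ge0$. By (S1) and stationarity, $(X_t-X_r)_{t\ge r}$ is an $\mathbb H$-semimartingale for every $r\in\R$. In particular, we may take $\X$ \ca\ on $\R$.

We will prove that $\mathbb H=\Fi^Z$ if $f$ has a discontinuity on $\R$, and that otherwise $\X$ is continuous and of finite variation. In both cases (b) follows, and so do the remaining assertions, by \eqref{dec}. Let $(s_j,x_j)$ be the atoms of $N$, the jump measure of $\Z$.

\medskip
\emph{Step 1: The jumps of $\X$.} Let $D_f$ be the set of discontinuities of $f$, and let $G$ be the countable additive group that it generates. Almost surely the cosets $s_j+G$ are distinct. We claim that a.s.
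\begin{equation}\label{jumps}
\Delta X_t=x_j\,\Delta f(t-s_j)\ \text{ for }t\in s_j+G,\qquad \Delta X_t=0\ \text{ for }t\notin\bigcup_j(s_j+G).
\end{equation}
Formulas of this kind are derived from series expansions in \cite{BRD}; here is a direct proof.

Let $E_k=[-k,k]\times\{|x|>1/k\}$. Let $\X^k$ be $\X-X_0$ minus the terms $x_j[f(t-s_j)-f(-s_j)]$ with $(s_j,x_j)\in E_k$. It is \ca\ and depends only on $N$ outside $E_k$. The times of the atoms in $E_k$ are diffuse and independent of $\X^k$, so a.s.\ $\X^k$ has no jump on their cosets. This gives the first half of \eqref{jumps}.

It also shows that the jumps of $\X$ outside all cosets are exactly the jumps of $\X^k$ outside the cosets of the atoms in $E_k^c$. This holds for every $k$, so by Kolmogorov's zero--one law these jumps occur at deterministic times. A \ca\ process with stationary increments has no fixed discontinuity, and \eqref{jumps} follows.

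\medskip
\emph{Step 2: Discontinuous $f$.} Choose $\tau\in D_f$ and let $\tau_0=\inf D_f\ge0$. By \eqref{jumps}, a time $r$ is of the form $s_j+\tau$ if and only if $\Delta X_r\ne0$ and
\[
\inf\{r'\in r+G:\ r'\le r,\ \Delta X_{r'}\ne0\}=r-\tau+\tau_0 .
\]
In that case $x_j=\Delta X_r/\Delta f(\tau)$. Since $\sigma^2=0$, the increments of $\Z$ before $t_0=t-\tau$ are therefore $\mathcal H_t$-measurable.

If $\tau>0$, subtract their contribution from $X_r-X_{t_0}$. We find that $\int_{(t_0,r]}f(r-s)\,dZ_s$ is $\mathcal H_t$-measurable for $r\in[t_0,t]$. By the stochastic Fubini theorem, so is its primitive
\[
r\mapsto\int_{t_0}^rf(r-s)\,(Z_s-Z_{t_0})\,ds .
\]
Titchmarsh's theorem \cite{Tit} says that if $f,z\in L^1[0,\tau]$ and $f*z=0$ a.e.\ on $[0,\tau]$, then $f$ and $z$ vanish a.e.\ on initial intervals whose lengths add up to $\tau$. By our assumption on $f$, the continuous map $z\mapsto f*z$ is thus injective on $L^1[0,\tau]$. By the Lusin--Souslin theorem it has a Borel inverse on its range. So $(Z_s-Z_{t_0})_{t_0\le s\le t}$ is $\mathcal H_t$-measurable, and $\mathbb H=\Fi^Z$.

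\medskip
From now on $f$ is continuous on $\R$. By \eqref{jumps}, $\X$ is continuous, and we must show that $[X]=0$. If $\X'$ is an independent copy, then $\X-\X'$ is a semimartingale in the filtration of its increments, with $[X-X']=[X]+[X']$. So we may assume that $\Z$ is symmetric.

Let $\X-X_0=\M+\A$ now denote the canonical decomposition relative to $\mathbb H$, with both parts continuous. By uniqueness it extends to $t\in\R$, and the law of $N$ together with the increments of $\M$ and $\A$ is shift invariant. Put
\[
\nabla_ny(t)=\sqrt n\,\big[y(t+1/n)-y(t)\big],\qquad h_n=\nabla_nf,\qquad q_n(r)=\int_r^{r+1}h_n^2 .
\]
Thus $\nabla_nX(t)=\int h_n(t-s)\,dZ_s$. Since $\A$ is continuous and of finite variation,
\begin{equation}\label{Asmall}
\int_0^2(\nabla_nA)^2\le\|A\|_3\sup_{t\le2}|A_{t+1/n}-A_t|\to0\quad\text{a.s.}
\end{equation}

\medskip
\emph{Step 3: $\sup_rq_n(r)\to0$.} For a unit vector $w\in L^2[0,1]$ define the seminorm
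\[
|y|_{n,w}=\sup_{s\in[0,1]}\Big|\int_0^1w(t)\,\nabla_ny(t+s)\,dt\Big| .
\]
We claim that $\theta_n:=\sup_w\P(|X|_{n,w}>\delta)\to0$ for each $\delta>0$. The contribution of $\A$ is negligible by \eqref{Asmall}. Stop $\M$ on $[0,3]$ as soon as $[M]_t$ reaches $R$ or $[M]_t-[M]_{(t-1/n)_+}$ reaches $\epsilon$. Since $[M]$ is continuous, the probability of stopping has upper limit at most $\P([M]_3\ge R)$ as $n\to\infty$. Apply Lemma~\ref{mart} to the stopped martingale, extended by constants outside $[0,3]$. Letting $\epsilon\to0$ and then $R\to\infty$ proves the claim.

Choose $x_0>0$ with $p_0=\rho(|x|>x_0)>0$. Given $r$ with $q_n(r)>0$, let
\[
w=q_n(r)^{-1/2}h_n(r+\cdot),\qquad E=[-r,1-r]\times\{|x|>x_0\}.
\]
Let $\X^E$ be $\X$ with the atoms in $E$ removed. It is independent of the restriction of $N$ to $E$. Conditioning on $N(E)=0$ gives $\P(|X^E|_{n,w}>\delta)\le e^{p_0}\theta_n$. Conditioning on $N(E)=1$ gives
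\[
\P\big(|X^E+xf(\cdot-s_0)|_{n,w}>\delta\big)\le e^{p_0}\theta_n/p_0,
\]
where $(s_0,x)$ is an independent random point of $E$. For large $n$, independently of $r$, these two bounds add up to less than one. Hence $|xf(\cdot-s_0)|_{n,w}\le2\delta$ for some $(s_0,x)\in E$. Taking $s=s_0+r$ in the seminorm gives $x_0\,q_n(r)^{1/2}\le2\delta$.

\medskip
\emph{Step 4: $\M$ is a Brownian motion, and $\|h_n\|_2$ is bounded.} Fix $t>0$ and $T>t+1$. The part of $\nabla_nX$ that comes from the noise on $[-T,T]$ tends to zero in $L^2[0,t]$, in probability. Indeed, each of the finitely many atoms with $|x_j|>1$ contributes a function of squared norm at most $x_j^2(t+1)\sup q_n$. The other atoms contribute a function whose squared norm has mean at most $2T(t+1)\sup q_n\int_{|x|\le1}x^2\rho(dx)$.

The noise after $T$ contributes nothing. By (S3), $[X]_t$ is thus a function of the noise before $-T$, for every $T$, and so it is deterministic. Stationarity and continuity give $[X]_t=ct$ for some $c\ge0$. By L\'evy's theorem, $\M$ is a two-sided Brownian motion with variance $c$ per unit time.

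By (S3), the variables $\int_0^1(\nabla_nX)^2$ are tight. Apply Lemma~\ref{trunc} to the vector $(\nabla_nX(i/k))_{0\le i<k}$ with the normalized Euclidean norm. For this norm, $\E\|\xi^0\|^2$ is the second moment of the truncated L\'evy measure. Letting $k\to\infty$ and using Fatou's lemma, we get
\[
\sup_n\int_\R\int_\R1\wedge\big(x^2q_n(r)\big)\,dr\,\rho(dx)<\infty .
\]
Together with Step 3, this shows that $\|h_n\|_2^2=\int q_n(r)\,dr\le C_0^2$ for some $C_0$ and all large $n$.

\medskip
\emph{Step 5: $c=0$.} Put $\xi_n=\nabla_nX(0)$ and $\zeta_n(t)=\nabla_nM(t)$. By \eqref{Asmall} and stationarity, $\xi_n-\zeta_n(0)\to0$ in probability. Hence $\xi_n$ converges in law to $N(0,c)$. By the convergence criterion for infinitely divisible laws \cite[Theorem~8.7]{Sato},
\begin{equation}\label{gauss}
\iint\1_{\{|xh_n(s)|>1\}}\,ds\,\rho(dx)\to0,\qquad \sup_n\iint1\wedge\big(xh_n(s)\big)^2\,ds\,\rho(dx)<\infty .
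\end{equation}

Since $\rho$ may have arbitrarily heavy tails, we group the jumps by quantiles. Fix $\eta>0$ with $p=\rho(|x|>\eta)>0$. Let $r_0=\eta$ and, for $j\ge1$,
\[
r_j=\inf\{r\ge\eta:\rho(|x|>r)\le2^{-j}p\},\qquad C_j=\{r_{j-1}<|x|\le r_j\}.
\]
The sets $C_j$ cover $\{|x|>\eta\}$ up to a $\rho$-null set. Also $\rho(C_j)\le2^{1-j}p$ and $\rho(|x|\ge r_j)\ge2^{-j}p$. For every nondecreasing $F\ge0$ it follows that
\begin{equation}\label{quant}
\sum_{j\ge1}2^{-j}p\,F(r_j)\le2\int F(|x|)\,\rho(dx).
\end{equation}
Indeed, this is immediate for indicators of half-lines, and it extends by integration. Put $h_{n,j}=h_n\1_{\{r_j|h_n|\le1\}}$ and
\[
\xi_{n,0}=\int_{|x|\le\eta}xh_n(-s)\,d\tilde N,\qquad \xi_{n,j}=\int_{x\in C_j}xh_{n,j}(-s)\,d\tilde N,\qquad \xi_n^*=\sum_{j\ge0}\xi_{n,j}.
\]
Apply \eqref{quant} with $F(r)=\int1\wedge(rh_n)^2ds$. By \eqref{gauss},
\begin{equation}\label{energy}
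\sup_n\sum_{j\ge1}2^{-j}r_j^2\|h_{n,j}\|_2^2<\infty .
\end{equation}
The terms $\xi_{n,j}$ are orthogonal, so $\xi_n^*$ is bounded in $L^2$.

By symmetry, $\xi_n=\xi_n^*$ unless $N$ has an atom $(s,x)$ with $x\in C_j$ and $r_j|h_n(-s)|>1$ for some $j$. Apply \eqref{quant} with $F(r)=\int\1_{\{r|h_n|>1\}}ds$. By \eqref{gauss}, the expected number of such atoms tends to zero. Thus $\xi^*_n-\zeta_n(0)$ tends to zero in probability and is bounded in $L^2$. Since $\zeta_n(0)$ has the fixed law $N(0,c)$,
\begin{equation}\label{toc}
\E\big[\xi_n^*\,\zeta_n(0)\big]\to c .
\end{equation}

We now bound this expectation in another way. Let $w$ be bounded with compact support. Recall that $\E\zeta_n(0)=0$ and that $(N,\zeta_n)$ is stationary. Average over $t\in[0,1]$, split the atoms according to the integer part of $s_i$, and shift each group back to $[0,1)$. This gives
\begin{align*}
\E\Big[\zeta_n(0)\int_{x\in C_j}xw(-s)\,d\tilde N\Big]&=\int_0^1\E\Big[\zeta_n(t)\sum_{x_i\in C_j}x_iw(t-s_i)\Big]dt\\
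&=\E\sum_{s_i\in[0,1),\ x_i\in C_j}x_i\int_\R w(t-s_i)\,\zeta_n(t)\,dt .
\end{align*}
By Lemma~\ref{mart} with $R=c$ and $\epsilon=c/n$, the supremum over $s\in[0,1]$ of $|\int w(t-s)\zeta_n(t)\,dt|$ has $L^3$-norm at most $\delta_n\|w\|_2$. Here $\delta_n\to0$ and does not depend on $w$. The Poisson variable $P=N([0,1)\times C_j)$ satisfies $\E P^{3/2}\le\E P^2\le(1+p)\,2^{1-j}p$.

By H\"older's inequality, the expectation above is at most $C_p\,2^{-2j/3}r_j\delta_n\|w\|_2$ in absolute value. By continuity this bound extends to all $w\in L^2(\R)$. Take $w=h_{n,j}$ and use \eqref{energy}:
\[
\sum_{j\ge1}\big|\E[\xi_{n,j}\zeta_n(0)]\big|\le C_p\,\delta_n\Big(\sum_j2^{-j/3}\Big)^{1/2}\Big(\sum_j2^{-j}r_j^2\|h_{n,j}\|_2^2\Big)^{1/2}\to0 .
\]
Only $\xi_{n,0}$ is left in \eqref{toc}, and the Cauchy--Schwarz inequality gives
\[
c\le C_0\sqrt c\,\Big(\int_{|x|\le\eta}x^2\rho(dx)\Big)^{1/2}.
\]
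Letting $\eta\to0$ yields $c=0$. Hence $\M=0$ and $\X$ has finite variation.
\end{proof}

\appendix

\section{The examples}\label{app-ex}

\noindent\textbf{Example~\ref{ex-G} (continued).}
We use an all-pass filter, a classical device for Gaussian processes; compare \cite{JY}. Let $c_0=-\frac12$ and $c_k=3\cdot2^{-k-1}$ for $k\ge1$. Then $\sum_kc_k^2=1$ and $\sum_kc_kc_{k+j}=0$ for $j\ge1$. With $f=f_0=\sum_kc_k\1_{[k,\infty)}$ we have $X_t=\sum_kc_k(Z_{t-k}-Z_{-k})$. The Gaussian part of $\X$ is a two-sided Brownian motion, and the Poisson part is an independent process of finite variation. So (a) holds by (S1). Since $f$ jumps in $(0,\infty)$, (b) fails by Corollary~\ref{knight}.

\medskip
\noindent\textbf{Example~\ref{ex-mix} (continued).}
This is a stationary variant of \cite[Example~1.2]{BR}. Let $m$ be Wiener measure on $V=C[0,1]$, let $\Lambda$ be Poisson with intensity $ds\,m(dv)$, and let $f(s,v)=f_0(s,v)=v(s_+\wedge1)$. Given the times of the atoms of $\Lambda$, the integrable process $\X$ is centered Gaussian with independent increments. So it is a martingale in its natural filtration. By Theorem~\ref{th-simma} it is not an $\Fi^\Lambda$-semimartingale, because $f(\cdot,v)$ has infinite variation.

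\medskip
\noindent\textbf{Example~\ref{ex-past} (continued).}
For $j,k\in\N$, choose intervals $I_{jk}=[r_{jk},r_{jk}+3j]\subset(3,\infty)$ at mutual distances at least $3$. Let $\epsilon_{jk}=2^{-j}k^{-3}$. Using smooth cutoffs, construct $\varphi\in C^\infty(\R)$ that vanishes on $(-\infty,0]$, is positive on $(0,1)$, and satisfies
\[
\varphi(r)=\epsilon_{jk}\cos(\pi kr/j)\ \text{ on }I_{jk},\qquad\sum_n\sup_{[n,n+1]}\big(|\varphi|+|\dot\varphi|\big)<\infty .
\]
Let $f=f_0=\1_{[1,\infty)}+\varphi$. Then (b) fails by Corollary~\ref{knight}. We have
\[
X_t=Z_{t-1}-Z_{-1}+Y_t-Y_0,\qquad Y_t=\int\varphi(t-s)\,dZ_s .
\]
Since $\int1\wedge(x^2q^2)\,x^{-2}dx=4|q|$, Theorem~\ref{th-simma} and \eqref{dec} show that $Y$ has finite variation. Write $Y=Y^-+Y^+$, according to the noise before and after time $-1$. Integration by parts shows that $Y^+$ has $C^\infty$ paths on $[0,\infty)$. So $Y^-$ has finite variation.

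Fix $j$. On $[0,j]$, the noise on the disjoint intervals $[-r_{jk}-2j,-r_{jk}]$ contributes to $Y^-$ the series
\[
\sum_{k\ge1}\epsilon_{jk}\big[\xi_k\cos(\pi kt/j)+\xi'_k\sin(\pi kt/j)\big],
\]
which is independent of the rest of $Y^-$. The vectors $(\xi_k,\xi'_k)$ are i.i.d.\ isotropic Cauchy, so they have a positive density with finite Fisher information. By Kakutani's theorem, the law of their sequence is equivalent to each of its $\ell^2$-translates; compare \cite{Shepp}. A $C^\infty$ function on $[0,j]$ extends to a smooth $2j$-periodic function of mean zero, whose Fourier coefficients decay faster than any power. Hence the law of $Y^-$ on $[0,j]$ is equivalent to each of its $C^\infty$-translates.

Now condition on the noise after time $-1$. It follows that the law of $\X$ on $[0,j]$ is equivalent to that of $Z_{t-1}-Z_{-1}+Y^-_t-Y^-_0$. This is a L\'evy process plus an independent process of finite variation. Since $j$ is arbitrary, (S1) completes the proof.

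\section{Three lemmas}\label{app-lem}

In this appendix $C$ denotes absolute constants. The first lemma is a standard estimate of Hoffmann-J{\o}rgensen type. The second is essentially due to Marcus and Rosi\'nski \cite{MR}; we prove it in the form we need.

\begin{lemma}\label{trunc}
Let $\xi$ be a symmetric infinitely divisible vector in a finite-dimensional normed space, with L\'evy measure $Q$. Suppose that $\P(\|\xi\|>R)\le\epsilon\le\frac14$. Let $\xi^0$ have the same Gaussian part and the L\'evy measure $Q$ restricted to $\{\|y\|\le2R\}$. Then $Q(\|y\|>2R)\le4\epsilon$ and $\E\|\xi^0\|^2\le CR^2$.
\end{lemma}

\begin{proof}
Embed $\xi=\xi_1$ in a L\'evy process $(\xi_t)$, and obtain $(\xi^0_t)$ by deleting the jumps of norm greater than $2R$. By L\'evy's inequality, the event $\{\sup_{t\le1}\|\xi_t\|\le R\}$ has probability at least $1-2\epsilon$. On this event no jump is deleted. Hence $e^{-Q(\|y\|>2R)}\ge1-2\epsilon$, which gives the first bound, and $\P(\sup_{t\le1}\|\xi^0_t\|>R)\le\frac12$. The strong Markov property then gives $\P(\sup_{t\le1}\|\xi^0_t\|>3kR)\le2^{-k}$ for all $k$.
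\end{proof}

\begin{lemma}\label{L1}
Let $\xi$ be a mean zero infinitely divisible variable with Gaussian variance $\varsigma^2$ and L\'evy measure $Q$. Let $p>0$.
\begin{enumerate}[(a)]
\item $\E|\xi|\le p+\varsigma^2/p+6\int\ell(p,q)\,Q(dq)$.
\item If $\xi$ is symmetric and $p\ge2\E|\xi|$, then $\varsigma^2/p+\int\ell(p,q)\,Q(dq)\le Cp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The Gaussian part and the compensated jumps with $|q|\le p$ have total variance $z=\varsigma^2+\int_{|q|\le p}q^2\,Q(dq)$, and $\sqrt z\le p+z/p$. The remaining part has $L^1$-norm at most $2\int_{|q|>p}|q|\,Q(dq)$. Now use \eqref{ell}.

(b): Write $\E e^{i\theta\xi}=e^{-\Psi(\theta)}$. For $0<\theta\le1/p$ we have $1-e^{-\Psi}\le\theta\,\E|\xi|\le\frac12$, and so $\Psi\le2(1-e^{-\Psi})$. Therefore
\[
\int_0^{1/p}\Psi(\theta)\,\frac{d\theta}{\theta^2}\le2\int_0^\infty(1-\E\cos\theta\xi)\,\frac{d\theta}{\theta^2}=\pi\,\E|\xi| .
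\]
The Gaussian part contributes $\varsigma^2/(2p)$ to the left side. For the jumps, use $|q|\wedge q^2/p\le C\int_0^{1/p}(1-\cos\theta q)\theta^{-2}d\theta$.
\end{proof}

\begin{lemma}\label{mart}
Let $(M_t)_{t\in\R}$ be continuous, with square integrable martingale increments. Suppose that, for all $t$,
\[
\E\big([M]_{t+1}-[M]_t\big)\le R\qquad\text{and}\qquad[M]_{t+1/n}-[M]_t\le\epsilon .
\]
Let $w\in L^2(\R)$ have compact support and $\|w\|_2=1$. Then $Y(s)=\int w(t-s)\,\nabla_nM(t)\,dt$ satisfies
\[
\E\sup_{s\in[0,1]}|Y(s)|^3\le C\big[(R\epsilon)^{3/4}+R\sqrt\epsilon\,\big].
\]
\end{lemma}

\begin{proof}
Let $k(r)=\sqrt n\int_{r-1/n}^rw$. Then
\[
\|k\|_2^2\le1/n,\qquad\|\dot k\|_2^2\le4n,\qquad k(r)^2\le\int_{r-1/n}^rw^2 .
\]
By the stochastic Fubini theorem, $Y(s)=\int k(r-s)\,dM_r$, and $Y$ is absolutely continuous with $\dot Y(s)=-\int\dot k(r-s)\,dM_r$. For every $s$,
\[
\int k(r-s)^2\,d[M]_r\le\int w(t-s)^2\big([M]_{t+1/n}-[M]_t\big)\,dt\le\epsilon .
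\]
For any $z\in L^2(\R)$, Fubini's theorem gives $\E\int_0^1\int z(r-s)^2\,d[M]_r\,ds\le R\|z\|_2^2$. With norms taken over $[0,1]$, the Burkholder--Davis--Gundy inequality therefore yields
\[
\E\|Y\|_4^4\le CR\epsilon/n,\qquad\E\|\dot Y\|_2^2\le4Rn .
\]
Finally, $\sup_{[0,1]}|Y|^3\le\|Y\|_4^3+3\|Y\|_4^2\|\dot Y\|_2$. Take expectations and apply H\"older's inequality; the powers of $n$ cancel in the second term.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BP} Basse, A. and J. Pedersen (2009). L\'evy driven moving averages and semimartingales. \emph{Stochastic Process. Appl.~119}, 2970--2991.

\bibitem{BNP} Basse-O'Connor, A., M.~S. Nielsen, and J. Pedersen (2018). Equivalent martingale measures for L\'evy-driven moving averages and related processes. \emph{Stochastic Process. Appl.~128}. arXiv:1704.08553.

\bibitem{BRfv} Basse-O'Connor, A. and J. Rosi\'nski (2013). Characterization of the finite variation property for a class of stationary increment infinitely divisible processes. \emph{Stochastic Process. Appl.~123}, 1871--1890.

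\bibitem{BRD} Basse-O'Connor, A. and J. Rosi\'nski (2013). On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes. \emph{Ann. Probab.~41}, 4317--4341.

\bibitem{BR} Basse-O'Connor, A. and J. Rosi\'nski (2016). On infinitely divisible semimartingales. \emph{Probab. Theory Related Fields~164}, 133--163. arXiv:1404.7598.

\bibitem{BSV} Beiglb\"ock, M., W. Schachermayer, and B. Veliyev (2011). A direct proof of the Bichteler--Dellacherie theorem and connections to arbitrage. \emph{Ann. Probab.~39}, 2424--2440.

\bibitem{BLS} Bender, C., A. Lindner, and M. Schicks (2012). Finite variation of fractional L\'evy processes. \emph{J. Theoret. Probab.~25}, 594--612.

\bibitem{BS} Braverman, M. and G. Samorodnitsky (1998). Symmetric infinitely divisible processes with sample paths in Orlicz spaces and absolute continuity of infinitely divisible processes. \emph{Stochastic Process. Appl.~78}, 1--26.

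\bibitem{JS} Jacod, J. and A.~N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes} (2nd ed.). Springer.

\bibitem{JY} Jeulin, T. and M. Yor (1993). Moyennes mobiles et semimartingales. In \emph{S\'eminaire de Probabilit\'es XXVII}, Lecture Notes in Math.~1557, 53--77. Springer.

\bibitem{Knight} Knight, F.~B. (1992). \emph{Foundations of the Prediction Process}. Oxford University Press.

\bibitem{MR} Marcus, M.~B. and J. Rosi\'nski (2001). $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals. \emph{Electron. Commun. Probab.~6}, 15--29.

\bibitem{NR} van Neerven, J. and M. Riedle (2024). L\'evy measures on Banach spaces. arXiv:2406.09362.

\bibitem{Protter} Protter, P.~E. (2004). \emph{Stochastic Integration and Differential Equations} (2nd ed.). Springer.

\bibitem{RR} Rajput, B.~S. and J. Rosi\'nski (1989). Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields~82}, 451--487.

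\bibitem{RV} Russo, F. and P. Vallois (1995). The generalized covariation process and It\^o formula. \emph{Stochastic Process. Appl.~59}, 81--104.

\bibitem{ST} Samorodnitsky, G. and M.~S. Taqqu (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall.

\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem{Sauri} Sauri, O. (2015). Invertibility of infinitely divisible continuous-time moving average processes. arXiv:1505.00196.

\bibitem{Shepp} Shepp, L.~A. (1965). Distinguishing a sequence of random variables from a translate of itself. \emph{Ann. Math. Statist.~36}, 1107--1112.

\bibitem{Stricker} Stricker, C. (1983). Semimartingales gaussiennes---application au probl\`eme de l'innovation. \emph{Z. Wahrsch. Verw. Gebiete~64}, 303--312.

\bibitem{Tit} Titchmarsh, E.~C. (1926). The zeros of certain integral functions. \emph{Proc. London Math. Soc. (2)~25}, 283--302.

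\end{thebibliography}

\end{document}
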